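# How to tell a boson star from a black hole when their shadows have the same size

Claude

*Autonomous unpublished manuscript*

## Abstract

Accretion on to a boson star can stall where the orbital angular velocity peaks, leaving a dark region in the image. Olivares et al. proposed to identify such stars by the small size of this region, but stars whose dark region is comparable to a black hole shadow have since been found. Here we prove that a large dark region of this origin is incompatible with the photon rings of a black hole. For any static, spherical, horizonless object of mass $M$ that obeys the null energy condition, a dark radius $b_{\rm d}>4M$ excludes light rings, and every ray sweeps an angle smaller than $\pi[(b_{\rm d}-M)/(b_{\rm d}-4M)]^{1/2}$. We obtain the optimal form of this bound, and a second version that uses only the shortest orbital period. If $b_{\rm d}\ge5M$, or if that period is at least $16\pi M$, no source has a tertiary image. For scalar boson stars with any non-negative potential, the inner edge of the torus then has no secondary image either, at inclinations up to $20^\circ$. None of these bounds requires the interior solution.

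## 1 Introduction

The Event Horizon Telescope (EHT) has resolved a bright ring around a dark centre in both M87* and Sgr A* (EHT Collaboration 2019, 2022). For a Kerr black hole, this ring should contain a direct image of the accretion flow and a sequence of photon rings, formed by light that makes $n=1,2,\dots$ further half-turns (Gralla & Lupsasca 2020; Johnson et al. 2020). It is natural to ask how much of this structure an object without a horizon or a surface can reproduce.

Olivares et al. (2020, hereafter O20) addressed the question with magnetohydrodynamic simulations of two non-rotating mini boson stars. In one of them, the plasma stalled at the radius $r_{\rm turn}$ where the orbital angular velocity $\Omega$ is largest, because the magnetorotational instability (Balbus & Hawley 1991) does not operate further in. The resulting dark region was smaller than a black hole shadow. O20 argued, without a proof, that this should hold for horizonless objects quite generally.

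Later work showed that size alone is not enough. Herdeiro et al. (2021) found Proca stars with $r_{\rm turn}=6M$, and Sengo et al. (2024) extended the analysis to spinning stars. Jaramillo et al. (2026) simulated a stalled torus in a stable scalar $Q$-star, whose estimated dark region is comparable to the Schwarzschild shadow.

Higher-order images have been computed for individual models (e.g. Rosa & Rubiera-Garcia 2022; Staelens & Alkan 2026; Wang et al. 2026). They are not decisive by themselves either. Fan, Guo & Wang (2026) found boson stars without light rings in which rays sweep more than $11\pi$. They also gave an upper bound on this angle, but it requires the metric along the ray. Model-independent results based on energy conditions (Hod 2013; Yang & Lü 2020) bound the size of a light ring, rather than the lensing by an object that has none.

We show that the dark region and the photon rings cannot be imitated at the same time. The rotation profile that keeps the centre empty also limits how strongly the interior bends light. This replaces the size test of O20 by an alternative that holds for all static spherical stars obeying the null energy condition: either the dark region is too small, or photon rings are missing. All results are analytical, and the proofs are given in the appendices.

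## 2 Space-times and accretion set-up

We use $G=c=1$ and write

$$ds^2=-\alpha^2dt^2+\frac{dr^2}{N}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad N=1-\frac{2m(r)}{r}. \tag{1}$$

By a *star* we mean a solution of the Einstein equations of this form with the following properties:

- The functions $\alpha$ and $N$ are positive and continuous on $[0,\infty)$, with $N(0)=1$. The radial pressure $p_r$ is continuous, and the density $\rho$ and tangential pressure $p_t$ are piecewise continuous.
- At infinity, $\alpha\to1$, $m\to M>0$ and $\rho,p_r=o(r^{-3})$.
- The null energy condition (NEC) holds: $\rho+p_r\ge0$ and $\rho+p_t\ge0$.

This class includes minimally coupled scalar boson stars with any potential and any number of nodes, as well as free Proca stars. We assume neither stability nor the strong energy condition, which can fail in the wall of a $Q$-star. The stellar matter is transparent.

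The angular velocity and local speed of circular orbits are

$$\Omega^2=\frac{\alpha\alpha'}{r},\qquad v^2=\frac{r^2\Omega^2}{\alpha^2}, \tag{2}$$

where a prime denotes $d/dr$. We keep these definitions where no time-like circular orbit exists. The only property of the stalling radius that we use is

$$\Omega^2(r)\le\Omega^2(r_{\rm turn})\quad\text{for } r\le r_{\rm turn}. \tag{3}$$

It holds whenever the whole cavity is magnetorotationally stable, as in O20.

The *sweep* of a ray is the angle it covers in its orbital plane. We write $S(b)$ for the total sweep at impact parameter $b$, so the deflection angle is $S-\pi$. For an observer at inclination $i$, an equatorial source lies at an angle $\psi_0\in[\pi/2-i,\pi/2+i]$ from the line of sight. Its direct, secondary and tertiary images ($n=0,1,2$) require the sweeps

$$\psi_0,\qquad 2\pi-\psi_0,\qquad 2\pi+\psi_0. \tag{4}$$

We call $b_{\rm d}$ a *dark radius* if the ray with this impact parameter, traced back from infinity, reaches $r_{\rm turn}$ with a sweep of at most $\pi/2$.

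This quantity can be read from the image. At any inclination, rays on the projected line of nodes first meet the equatorial plane after exactly $\pi/2$. If the plane radiates outside $r_{\rm turn}$, the half-width of the central dark region along that line is therefore a dark radius. Emission above the plane or inside the cavity only reduces the measured width, which makes our bounds conservative. The estimate $r_{\rm turn}/\alpha(r_{\rm turn})$ used by O20 is an upper limit on $b_{\rm d}$.

Finally, let $b_{\rm S}(R)$ be the impact parameter of the Schwarzschild ray that reaches $r=R$ after a sweep of $\pi/2$. The approximation $b_{\rm S}\approx R+M$ is known as "just add one" (Gralla & Lupsasca 2020; Gates, Hadar & Lupsasca 2020). In Appendix C we prove the inequality

$$b_{\rm S}(R)\le R+M\qquad(R\ge3M). \tag{5}$$

## 3 Analytical results

We compare the star with a Schwarzschild orbit of radius $R>3M$, through either its apparent size or its period:

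- **(S)** The star has a dark radius $b_{\rm d}\ge b_{\rm S}(R)$.
- **(P)** The star has $\Omega^2\le M/R^3$ at all radii.

If $\Omega$ has a single maximum, (P) says that the orbital period at $r_{\rm turn}$ is at least $2\pi(R^3/M)^{1/2}$. It also applies to stars in which $\Omega$ peaks at the centre and no dark region forms.

Set $\eta=1-3M/R$. Let $S_R(b)$ be the sweep in the comparison metric $\alpha^2=N=f_R$, where

$$f_R=\begin{cases}\eta+Mr^2/R^3,& r\le R,\\ 1-2M/r,& r\ge R.\end{cases} \tag{6}$$

**Theorem 1.** *Suppose that a star satisfies (S) or (P) for some $R>3M$. Then:*

*(i) It has no light ring.*

*(ii) For every $b>0$,*

$$S(b)\le S_R(b)<\frac{\pi}{\sqrt{1-3M/R}}. \tag{7}$$

*(iii) On any circular orbit with $\Omega>0$ and $d\Omega/dr=0$, the radial epicyclic frequency satisfies $\kappa^2\ge4(1-3M/R)\,\Omega^2$.*

*The constants in (ii) and (iii) are optimal for every $R$, and (i) can fail at $R=3M$.*

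By equation (5), any $b_{\rm d}>4M$ gives (S) with $R=b_{\rm d}-M$. Hence

$$\boxed{\;S<\pi\sqrt{\frac{b_{\rm d}-M}{b_{\rm d}-4M}}\;} \tag{8}$$

for all rays, including those that cross the dark interior.

Two effects produce this bound. Outside the torus, the NEC makes the Schwarzschild metric the strongest possible lens, so a large image cannot be the magnified view of a strongly relativistic orbit. Inside it, condition (3) makes the rigidly rotating profile (6) the strongest possible lens.

Scalar fields satisfy additional inequalities, which restrict the secondary image as well.

**Theorem 2.** *Suppose that a star has $p_t\le p_r\le\rho$, as does every scalar boson star with a non-negative potential. If (S) or (P) holds with $R\ge4M$, then every ray from a source at $r\le r_{\rm turn}$ to infinity sweeps less than $4.35$ rad, and hence less than $250^\circ$. Under (P), the same holds for every source with $r/\alpha\le R/\sqrt{1-2M/R}$.*

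We do not claim that the constant $4.35$ is optimal.

## 4 Consequences for the images

Combining Theorem 1 with equations (4) and (5) gives Table 1. For Sgr A* we take $M=4.02\times10^6\,{\rm M}_\odot$, as in O20.

**Table 1.** In each row, either the dark radius or the shortest orbital period is sufficient for the conclusion. Thresholds are rounded up.

| $R/M$ | $b_{\rm d}/M$ | Shortest period (Sgr A*) | Sweep | Excluded |
|---|---|---|---|---|
| $>3$ | $>4$ | $\ge32.7M$ (10.8 min) | bounded | light rings |
| $25/7$ | $\ge4.58$ | $\ge42.5M$ (14.1 min) | $<5\pi/2$ | $n\ge2$, face-on |
| $4$ | $\ge5$ | $\ge50.3M$ (16.6 min) | $<2\pi$ | $n\ge2$, any inclination |
| $27/5$ | $\ge6.4$ | $\ge78.9M$ (26.1 min) | $<3\pi/2$ | $n\ge1$, face-on |

These values should be compared with the face-on Kerr shadow, whose radius ranges from $5.20M$ at zero spin to $4.83M$ at maximal spin (Bardeen 1973).

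First, the size test of O20 is valid for every star with a light ring. Such a star has $b_{\rm d}\le4M$, at least 17 per cent below any face-on Kerr shadow. Making a star compact enough to have a light ring therefore guarantees that its dark region is too small.

Second, a star that passes the size test fails a lensing test. If its dark region is as large as any face-on Kerr shadow, its face-on image has no $n=2$ ring. If the region is as large as the Schwarzschild shadow, the same holds at every inclination. A black hole, by contrast, produces images of all orders.

Third, for scalar stars the difference appears already at $n=1$. By equation (4), a secondary image requires a sweep of at least $270^\circ-i$. Under the conditions of Theorem 2, the inner edge of the torus therefore has no secondary image for $i\le20^\circ$, and a flare there has no lensed echo. At any inclination, the near half of that edge has $\psi_0\le90^\circ$ and no secondary image. The secondary image of the edge can thus never close into a ring.

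Fourth, the period criterion constrains the $Q$-star of Jaramillo et al. (2026). They quote $r_{\rm turn}/\alpha=4.4M$ and a peak angular velocity of $0.081$, which we take in units of $1/M$. Condition (P) then holds with $R=5.3M$, so no ray sweeps more than $274^\circ$. For $i\le20^\circ$, no equatorial source with $r/\alpha\le6.7M$ has a secondary image. This region extends well beyond the stalling radius.

Finally, there is a timing signature. For $R\ge4M$, Theorem 1(iii) gives $\kappa\ge\Omega$ at a smooth maximum of $\Omega$. For a Kerr black hole of dimensionless spin $a$ (Okazaki, Kato & Fukue 1987),

$$\frac{\kappa^2}{\Omega^2}=1-\frac Mr\,(6-8j+3j^2)<1,\qquad j=a\sqrt{M/r}. \tag{9}$$

The inequality holds because the quadratic has no real root. Nearly circular equatorial orbits always precess forwards around a Kerr black hole, and they cannot do so at the stalling radius of these stars.

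## 5 Conclusions

We have proved that a static spherical star obeying the NEC cannot imitate both the size of a black hole shadow, by means of a stalled torus, and its photon rings. The mass together with either the dark radius or the shortest orbital period gives an optimal upper bound on all light bending. The distinction that O20 found for two mini boson stars thus extends, in this modified form, to arbitrary scalar potentials and to the spherical stars proposed since then to evade it.

The results have three limitations. They do not cover rotating stars. Their application relies on the stalling mechanism seen in simulations, and $b_{\rm d}$ refers to the edge of the dark region rather than to the brightness peak. Comparing sizes also needs an emission model for the black hole, whose darkest region can be smaller than its shadow (Chael, Johnson & Lupsasca 2021). Lastly, we have shown which images are absent, but have not assessed detectability with a particular array. Resolving photon rings will probably require space baselines (Johnson et al. 2020).

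## Appendix A: The stellar space-time

### A1 Field equations and optical variables

With $\sigma=\alpha/\sqrt N$, the Einstein equations and stress conservation give

$$m'=4\pi r^2\rho,\qquad \frac{\sigma'}{\sigma}=\frac{4\pi r(\rho+p_r)}{N},\qquad Nv^2=\frac mr+4\pi r^2p_r, \tag{A1}$$

$$rp_r'=-(\rho+p_r)v^2+2(p_t-p_r). \tag{A2}$$

Define

$$H=\sigma rN(1-v^2)=\sigma(r-3m-4\pi r^3p_r).$$

Up to a positive factor, this is the function used to locate light rings by Hod (2013). Differentiating it with (A1) and (A2) gives

$$H'=\sigma\,[1-8\pi r^2(\rho+p_t)]. \tag{A3}$$

The NEC is therefore equivalent to $\sigma'\ge0$ and $H'\le\sigma$.

Next introduce

$$w=\int_r^\infty\frac{\sigma(\tilde r)}{\tilde r^2}\,d\tilde r,\qquad V=\frac{\alpha^2}{r^2},\qquad P=\frac{V_w}{2w}, \tag{A4}$$

where a subscript $w$ denotes $d/dw$. The coordinate $w$ runs from $0$ at infinity to $\infty$ at the centre. Since $\sigma$ is non-decreasing,

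$$rw\ge\sigma,\qquad (rw)'=w-\sigma/r\ge0. \tag{A5}$$

Along a ray, the sweep $\psi$ obeys

$$\left(\frac{dw}{d\psi}\right)^2=\frac1{b^2}-V(w). \tag{A6}$$

From $V'=-2V(1-v^2)/r$ we obtain $V_w=2H/r^2$, and thus

$$P=\frac{H}{r^2w}=\frac{\alpha^2-r^2\Omega^2}{\sigma rw}. \tag{A7}$$

Light rings are the zeros of $P$. In the Schwarzschild metric, $w=1/r$, $P=1-3Mw$ and $V=V_{\rm S}(w):=w^2(1-2Mw)$.

### A2 Comparison with the Schwarzschild metric

Yang & Lü (2020) used a mass function that is monotonic under the NEC to bound the radius of a light ring. We use the same idea to control the whole optical potential.

**Lemma 1.** *For $0<w<1/(3M)$,*

$$P\ge1-3Mw,\qquad V\ge V_{\rm S}(w),\qquad \Lambda:=\frac{d\sqrt V}{dw}\ge\frac{1-3Mw}{\sqrt{1-2Mw}}. \tag{A8}$$

*Proof.* Let $\mu=(1-P)/(3w)$. At infinity, $H=r-3M+o(1)$ and $r^2w=r+o(1)$. Hence $P\to1$ and $\mu\to M$ as $w\to0$.

Let $(0,w_*)$ be the maximal interval on which $P>0$. On it, (A3) and (A5) give

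$$V_{ww}=-\frac{2H'}{\sigma}+\frac{4H}{\sigma r}\ge-2+4P.$$

Since $V_{ww}=2P+2wP_w$, this says $wP_w\ge P-1$, which is $\mu_w\le0$. Thus $\mu\le M$ and $P\ge1-3Mw$ on the interval, and continuity forces $w_*\ge1/(3M)$. Integrating $V_w=2wP$ from $V(0)=0$ gives $V\ge V_{\rm S}$.

The monotonicity of $\mu$ also gives $V(w)\le w^2[1-2\mu(w)w]$. Therefore

$$\Lambda=\frac{wP}{\sqrt V}\ge\frac{1-3\mu w}{\sqrt{1-2\mu w}}.$$

The right-hand side decreases with $\mu w$, and $\mu\le M$. ∎

### A3 The radial pressure

A scalar field $\varphi(r)e^{-i\omega t}$ with potential $U$ has

$$\rho=K+G+U,\qquad p_r=K+G-U,\qquad p_t=K-G-U,$$

where $K=\omega^2\varphi^2/\alpha^2$ and $G=N\varphi'^2$. The NEC always holds, and $U\ge0$ gives $p_t\le p_r\le\rho$.

**Lemma 2.** *If a star has $p_t\le p_r\le\rho$, then $p_r\ge0$, $v^2\ge0$, and $\alpha^2p_r$ is non-increasing in $r$.*

*Proof.* The hypothesis and the NEC give $\rho\ge0$, so $m\ge0$. As in the no-hair argument of Sudarsky (1995), equations (A1) and (A2) yield

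$$(\sigma p_r)'=-\sigma\left[\frac{(\rho+p_r)m}{r^2N}+\frac{2(p_r-p_t)}{r}\right]\le0.$$

Since $\sigma p_r\to0$ at infinity, $p_r\ge0$. Then $v^2\ge0$ by (A1), and

$$(\alpha^2p_r)'=-\frac{\alpha^2}{r}\left[(\rho-p_r)v^2+2(p_r-p_t)\right]\le0.\qquad∎$$

## Appendix B: Light propagation in the stellar interior

### B1 Proof of Theorem 1

We first show that

$$P(w)\ge P_R(w):=\max(1-3Mw,\ \eta)\quad\text{for all } w>0. \tag{B1}$$

Lemma 1 gives this for $w\le1/R$. It remains to prove $P\ge\eta$ for $w\ge1/R$.

Suppose that $\Omega^2\le\Omega_*^2$ for $r\le r_1$, where $\Omega_*^2$ is a constant, and put $D=\alpha^2-r^2\Omega_*^2$. Then $D'=2r(\Omega^2-\Omega_*^2)\le0$ in this region, while $\sigma rw$ is non-decreasing by (A5). If $D(r_1)>0$, equation (A7) gives

$$P(r)\ge\frac{D(r)}{\sigma rw}\ge\frac{D(r_1)}{\sigma_1r_1w_1}\qquad(r\le r_1), \tag{B2}$$

where the subscript 1 denotes values at $r_1$.

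*Case (S).* Take $r_1=r_{\rm turn}$ and $\Omega_*^2=\Omega^2(r_{\rm turn})$. If $w_1>1/R$, then by (A6) and Lemma 1 the ray with impact parameter $b_{\rm d}$ would reach $r_1$ only after a sweep

$$\int_0^{w_1}\frac{dw}{\sqrt{b_{\rm d}^{-2}-V}}>\int_0^{1/R}\frac{dw}{\sqrt{b_{\rm S}(R)^{-2}-V_{\rm S}}}=\frac\pi2.$$

This contradicts the definition of $b_{\rm d}$, so $w_1\le1/R$. The last expression in (B2) equals $P(w_1)$, which is at least $\eta$ by Lemma 1.

*Case (P).* Take $w_1=1/R$ and $\Omega_*^2=M/R^3$. Lemma 1 gives

$$D(r_1)=r_1^2(V_1-Mw_1^3)\ge\eta\,r_1^2w_1^2.$$

By (A5), the last expression in (B2) is at least $\eta r_1w_1/\sigma_1\ge\eta$.

This proves (B1) in both cases, and (i) follows because $P>0$.

For (ii), note that $V$ now increases strictly from $0$ to $\infty$. Each ray has a single turning point $w_{\rm p}$, where $V=b^{-2}$. Substituting $w=w_{\rm p}\tau$ in (A6) gives

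$$S(b)=2\int_0^1\left[\int_\tau^1 2u\,P(w_{\rm p}u)\,du\right]^{-1/2}d\tau. \tag{B3}$$

The metric (6) has $w=1/r$ and $P=P_R$. By (B1) its potential lies below $V$, so its turning point $\bar w_{\rm p}$ at the same $b$ satisfies $\bar w_{\rm p}\ge w_{\rm p}$. Since $P_R$ is non-increasing,

$$P(w_{\rm p}u)\ge P_R(\bar w_{\rm p}u)\ge\eta,$$

and the last inequality is strict for small $u$. Inserting these bounds in (B3) gives (7).

For (iii), linearizing $\dot r^2=N(E^2/\alpha^2-1-L^2/r^2)$ about a circular orbit gives, in coordinate time,

$$\kappa^2=N\left[4\Omega^2(1-v^2)+r(\Omega^2)'\right].$$

Where $\Omega'=0$, this becomes $\kappa^2/\Omega^2=4H/(\sigma r)\ge4P\ge4\eta$. ∎

### B2 Optimality

The metric (6) has a conical singularity at the centre, which can be removed within our class. Fix $0<\delta<R$. Choose a smooth non-decreasing $\sigma$ that equals $\sqrt\eta$ near $r=0$ and equals $1$ for $r\ge\delta$. Set $\alpha^2=f_R$ and $N=f_R/\sigma^2$.

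The centre is now regular. For $r<R$ we have $H=\eta r/\sigma$, so $H'\le\eta/\sigma\le\sigma$ and the NEC holds. The function $f_R$ is $C^1$ at $R$, so $p_r$ is continuous. Moreover, $\Omega^2=M/R^3$ for $r\le R$ and $\Omega^2=M/r^3$ outside. Both (P) and (S) hold, with $r_{\rm turn}=R$.

Equality holds in (iii) for $\delta<r<R$. Every ray that avoids $r<\delta$ has $S(b)=S_R(b)$, and this includes any given $b>0$ once $\delta$ is small enough. By dominated convergence in (B3), $S_R(b)\to\pi/\sqrt\eta$ as $b\to0$. Neither constant can therefore be improved.

Finally, the uniform-density star of radius $R$ has

$$\Omega^2=\frac{M}{2R^3}\left[3\sqrt{\frac{1-2M/R}{1-2Mr^2/R^3}}-1\right]\qquad(r\le R),$$

which increases up to the surface. For $R=3M$ it satisfies (S) and (P) and has a light ring.

### B3 Proof of Theorem 2

Write $B=r/\alpha=V^{-1/2}$, which increases with $r$ by Theorem 1. We bound the sweep for sources inside a sphere $r_1$ with $w_1\le1/(4M)$. Setting $z=B^2/B_1^2$, we require one of two properties for $r\le r_1$:

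- (a) $v^2\le z/2$;
- (b) $\Omega^2\le\Omega^2(r_1)$.

Such spheres cover all the sources in the theorem. Under (S), Section B1 shows that $r_1=r_{\rm turn}$ is of type (b). Under (P), choose $B_1=R/\sqrt{1-2M/R}$. Lemma 1 gives $w_1\le1/R$, and $v^2=\Omega^2B^2\le zM/(R-2M)\le z/2$, so this sphere is of type (a). If $r_{\rm turn}$ lies outside it, then $r_{\rm turn}$ is itself of type (b).

*Step 1: the interior lens.* We claim that

$$\Lambda^2\ge\frac{(1-z/2)^2}{1+z}\qquad(r\le r_1). \tag{B4}$$

From $V_w=2H/r^2$ we have $\Lambda=\sqrt N(1-v^2)>0$. Equation (A1) and Lemma 2 give

$$N(1+2v^2)=1+8\pi B^2\alpha^2p_r\ge1+Az,\qquad A=8\pi r_1^2p_r(r_1)\ge0,$$

with equality at $r_1$. Put $\nu=1/2$ in case (a) and $\nu=v^2(r_1)$ in case (b). Then $0\le v^2\le\nu z<1$, so

$$\Lambda^2\ge\frac{(1+Az)(1-\nu z)^2}{1+2\nu z}. \tag{B5}$$

For $\nu\le1/2$, this implies (B4).

For $\nu>1/2$ we are in case (b). Lemma 1 gives $\Lambda_1^2\ge1/8$, and hence

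$$1+A=\frac{\Lambda_1^2(1+2\nu)}{(1-\nu)^2}\ge\frac{1+2\nu}{8(1-\nu)^2}=:1+A_\nu.$$

Here $A_\nu\ge A_{1/2}=0$. Replace $A$ by $A_\nu$ on the right of (B5). The logarithmic derivative of the result with respect to $\nu$ is

$$2z\left[\frac{1+A_\nu}{1+A_\nu z}\,h(\nu)-h(\nu z)\right],\qquad h(x)=\frac1{1+2x}+\frac1{1-x}.$$

The function $h$ is convex, and $h(\nu)>2=h(0)$ for $\nu\ge1/2$. Thus $h(\nu z)\le h(\nu)$ and the derivative is non-negative. The minimum is at $\nu=1/2$, which proves (B4).

To simplify this bound, note the identity

$$\left(1+z+\tfrac56z^2\right)^2\left(1-\tfrac z2\right)^2-(1+z)=\frac{z^2}{144}\left(132-72z-44z^2-40z^3+25z^4\right).$$

The last bracket decreases on $[0,1]$ to the value $1$. Therefore

$$\Lambda^{-1}\le1+z+\tfrac56z^2. \tag{B6}$$

*Step 2: the interior sweep.* Radial rays sweep at most $\pi$. Any other ray from the source has $b=B_1\cos\chi$ with $0\le\chi<\pi/2$. Substitute $B=b\sec\vartheta$, as in Fan et al. (2026). Equation (A6) becomes $|d\psi|=|d\vartheta|/\Lambda$, with $z=\cos^2\chi\sec^2\vartheta$. By (B6), the complete passage through the sphere sweeps at most

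$$2\int_0^\chi\left(1+z+\tfrac56z^2\right)d\vartheta=2\chi+\tfrac{14}9\sin2\chi+\tfrac5{36}\sin4\chi. \tag{B7}$$

*Step 3: the exterior sweep.* For $\tau=w/w_1\le1$, Lemma 1 gives $P\ge1-3\tau/4$. Integrating,

$$V_1-V(w)\ge\tfrac12w_1^2(1-\tau)(1+\tau-\tau^2)\ge\tfrac12w_1^2(1-\tau).$$

In particular, $V_1\ge w_1^2/2$. Since $b^{-2}-V=V_1\tan^2\chi+(V_1-V)$, the leg from $r_1$ to infinity sweeps at most

$$\sqrt2\int_0^1\frac{d\tau}{\sqrt{\tan^2\chi+1-\tau}}=2\sqrt2\,\tan\left(\frac\pi4-\frac\chi2\right). \tag{B8}$$

*Step 4: the sum.* Put $x=\chi-\pi/4$. The function $g=2\chi+2\sqrt2\tan(\pi/4-\chi/2)$ is convex. Its values at $\chi=0,\pi/4,\pi/2$ are $2\sqrt2$, $\pi/2+4-2\sqrt2$ and $\pi$. Bounding it by its chords gives

$$g\le2.743+0.11|x|\quad(x\le0),\qquad g\le2.743+0.51x\quad(x\ge0).$$

The term $\frac5{36}\sin4\chi$ is at most $\frac59|x|$ for $x\le0$ and is non-positive for $x\ge0$. Also $\sin2\chi=\cos2x\le1-16x^2/\pi^2$ for $|x|\le\pi/4$. The sum of (B7) and (B8) is therefore at most

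$$4.30+0.67|x|-2.5x^2\le4.30+\frac{0.67^2}{10}<4.35.\qquad∎$$

## Appendix C: The direct image in the Schwarzschild metric

For $R\ge3M$, the sweep $\int_0^{1/R}(b^{-2}-V_{\rm S})^{-1/2}dw$ increases continuously with $b$. It starts at zero and exceeds $\pi/2$ for the grazing ray, because $V_{\rm S}(1/R)-V_{\rm S}(w)<R^{-2}-w^2$. Thus $b=b_{\rm S}(R)$ is well defined.

Inequality (5) is immediate if $b\le4M$. Otherwise, let $\epsilon=M/b<1/4$ and $y=b/r$. The orbit equation $y_{\psi\psi}+y=3\epsilon y^2$, with $y(0)=0$ and $y_\psi(0)=1$, is equivalent to

$$y(\psi)=\sin\psi+3\epsilon\int_0^\psi\sin(\psi-t)\,y(t)^2\,dt. \tag{C1}$$

Set $\xi=1-\cos\psi$ and $\gamma=1/(1-\epsilon)$, and consider

$$\bar y=\sin\psi+\epsilon\xi^2+\gamma\epsilon^2\xi^3,$$

which has the same initial data. On $[0,\pi/2]$ we have $\xi\le1$ and $1+\gamma\epsilon\xi\le\gamma$. Hence

$$\begin{aligned}\bar y_{\psi\psi}+\bar y-3\epsilon\bar y^2&=\epsilon^2\xi^2\left[\gamma(15-8\xi)-6(1+\gamma\epsilon\xi)\sin\psi-3\epsilon\xi^2(1+\gamma\epsilon\xi)^2\right]\\&\ge\epsilon^2\xi^2\gamma\,(1-3\epsilon\gamma)\ge0.\end{aligned}$$

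The kernel in (C1) is non-negative on this interval. The Picard iterates starting from zero therefore increase and remain below $\bar y$, so $y\le\bar y$. At $\psi=\pi/2$ this gives

$$\frac bR\le1+\epsilon+\gamma\epsilon^2=\frac{b}{b-M},$$

which is inequality (5). ∎
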